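\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Gap Theorem for Separated Sequences from Scratch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the Mitkovski--Poltoratski formula for the gap characteristic of a separated sequence. Neither theorem of Beurling and Malliavin is used. They are replaced by an elementary identity for the half-Laplacian and the Hahn--Banach theorem.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Lambda\subset\R$ be \emph{separated}: there is $d>0$ such that distinct points of $\Lambda$ are at distance at least $d$. For a finite complex measure $\mu$ put $\hat\mu(x)=\int e^{ixt}\,d\mu(t)$. The \emph{gap characteristic} of $\Lambda$ is
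$$
G(\Lambda)=\sup\{a>0:\ \hat\mu=0\text{ on }(-a,a)\text{ for some finite measure }\mu\ne0\text{ on }\Lambda\},
$$
where $\sup\emptyset=0$. Let $n_\Lambda$ be the counting function of $\Lambda$, equal to $\#(\Lambda\cap(0,x])$ for $x\ge0$ and to $-\#(\Lambda\cap(x,0])$ for $x<0$. The set $\Lambda$ is \emph{strongly $a$-regular} if
$$
\int_\R\frac{|n_\Lambda(x)-ax|}{1+x^2}\,dx<\infty .
$$
The \emph{lower Beurling--Malliavin density} $D_{BM}(\Lambda)$ is the supremum of those $a\ge0$ for which $\Lambda$ has a strongly $a$-regular subset. M.~Mitkovski and A.~Poltoratski \cite{mp} found that these two quantities are proportional.

\begin{theorem}\label{main}
For every separated set $\Lambda\subset\R$ we have $G(\Lambda)=\pi D_{BM}(\Lambda)$.
\end{theorem}

The proof in \cite{mp} rests on the Toeplitz kernel versions of the Beurling--Malliavin theorems \cite{bm1,bm2}; a remark there points to another route, through results of de~Branges and Krein. Later A.~Baranov, Yu.~Belov and A.~Ulanovskii \cite{bbu} deduced Theorem~\ref{main} from the Beurling--Malliavin formula for the radius of completeness. They move $\Lambda$ into an arithmetic progression and pass to the complement, using also the equivalence of Kahane's and Redheffer's definitions of the upper density. In both papers the main difficulty is left to the Beurling--Malliavin theory.

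Here we prove Theorem~\ref{main} directly, with textbook analysis and one definition of density. The difficult step comes down to the identity \eqref{key} below.

Several ideas are borrowed. Averaging Jensen's formula (Section~3) and rounding off a distribution of zeros (Section~5) are standard devices of the subject, see \cite{hj,koo}. The energy of $h(x)/x$ was introduced in \cite{bm1}, and its finiteness for Lipschitz $h$ is classical. Inequality \eqref{test} is an analogue, for test functions, of the energy estimate for harmonic measure in slit domains due to P.~Koosis \cite{koo79}. Duality with positive test functions was used by B.~Khabibullin \cite{kh} in his nonconstructive proofs of the completeness theorem.

\section{Proof of Theorem \ref{main}}

We split the argument into three propositions. The first one bounds the gap from above.

\begin{proposition}\label{p1}
Let a separated set $\Lambda$ support a finite measure $\mu\neq0$ with $\hat\mu=0$ on $(-\pi a,\pi a)$. Then $\Lambda$ has a strongly $b$-regular subset for every $b\in(0,a)$.
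\end{proposition}

Below $z=x+iy$, and derivatives are taken in the sense of distributions. A function or distribution $S$ on $\R$ is regarded as the distribution $\Phi\mapsto\langle S,\Phi|_\R\rangle$ on $\C$. For example, $\Delta|y|=2$. The second proposition is the heart of the proof.

\begin{proposition}\label{p2}
Let $h:\R\to\R$ be Lipschitz with constant $L>0$ and vanish near the origin. Assume that $J:=\int_\R|h(x)|x^{-2}\,dx<\infty$, and put $\delta=\sqrt{8LJ}$. Then there is a nonnegative function $W\in L^1_{loc}(\C)$, harmonic off $\R$, such that
$$
\Delta W\le 2(h'+2\delta).
$$
\end{proposition}

The third one turns a potential into a measure with a spectral gap.

\begin{proposition}\label{p3}
Let $\Lambda$ be separated and $b>0$. Suppose that $V\in L^1_{loc}(\C)$ is harmonic off $\R$ and that
$$
V(z)\ge\pi b|y|,\qquad \Delta V\le2\pi(n_\Lambda+q)'
$$
for some real $q\in L^\infty(\R)$. Then $G(\Lambda)\ge\pi b$.
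\end{proposition}

The propositions are proved in Sections 3--5. We first derive the theorem from them.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{p1} gives $G(\Lambda)\le\pi D_{BM}(\Lambda)$. Since $G$ can only grow when $\Lambda$ is enlarged, it remains to show that $G(\Lambda)\ge\pi a$ if $\Lambda$ is separated and strongly $a$-regular, $a>0$.

Put $k(x)=n_\Lambda(x)-ax$ and $h_0(x)=\int_x^{x+1}k(t)\,dt$. By separation, $h_0$ is Lipschitz and $h_0-k$ is bounded. Fix a smooth function $\chi$ equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$, and let
$$
h(x)=\chi(x/R)h_0(x),\qquad R\ge1 .
$$
The function $q=h-k$ is bounded. Since $|h_0(x)|\le C(1+|x|)$, the Lipschitz constant of $h$ is bounded independently of $R$. By regularity, $J\to0$ as $R\to\infty$. So we can make $\delta$ in Proposition~\ref{p2} as small as we wish, and in particular less than $a/2$. The function $V=\pi(a-2\delta)|y|+\pi W$ satisfies
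$$
\Delta V\le2\pi(a+h')=2\pi(n_\Lambda+q)' .
$$
By Proposition~\ref{p3}, $G(\Lambda)\ge\pi(a-2\delta)$. Hence $G(\Lambda)\ge\pi a$.
\end{proof}

\section{Proof of Proposition \ref{p1}}

We may assume that $\mu$ has total variation $1$. The function $f(z)=\int(z-t)^{-1}d\mu(t)$ is meromorphic and not identically zero. Its poles are simple and lie in $\Lambda$. For $y>0$ we have $f(z)=-i\int_{\pi a}^\infty e^{isz}\hat\mu(-s)\,ds$, and a similar formula holds for $y<0$. Thus
\begin{equation}\label{dec}
|f(z)|\le e^{-\pi a|y|}/|y| .
\end{equation}
In the upper half-plane $f$ is a quotient of bounded analytic functions, being a linear combination of analytic functions with nonnegative imaginary part. Its logarithmic integral therefore converges \cite[Ch.~II]{gar}: the function $u(x)=\bigl|\log|f(x)|\bigr|$ satisfies
\begin{equation}\label{log}
\int_\R\frac{1+u(x)}{1+x^2}\,dx<\infty,\qquad\text{and so}\qquad \int_{-x}^x(1+u)=o(x^2),\quad x\to\infty .
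\end{equation}

\smallskip
1. We claim that for every bounded interval $I$
\begin{equation}\label{def}
a|I|-\#(\Lambda\cap I)\le8a+2\Bigl(a\int_Iu\Bigr)^{1/2}.
\end{equation}
Denote the left-hand side by $4ar$. We may assume that $r>2$; also $r\le|I|/4$. Let $I'$ be the interval of length $|I|-2r$ concentric with $I$. By \eqref{dec}, the mean of $\log|f|$ over a circle of radius $r$ with real center is at most $-2ar+\log(2/r)\le-2ar$. So Jensen's formula gives
$$
\log|f(x)|\le-2ar+\sum_{\lambda\in\Lambda\cap I}\log^+\frac r{|x-\lambda|},\qquad x\in I'\setminus\Lambda .
$$
Each term of the sum has integral $2r$ over $\R$. Integrating over $I'$, we get
$$
-\int_Iu\le-2ar(|I|-2r)+2r\,\#(\Lambda\cap I)=-4ar^2,
$$
and \eqref{def} follows.

\smallskip
2. Put $x_0=0$. Given $x_k$, let $x_{k+1}>x_k$ be the first point of $b^{-1}\Z$ such that $I_k=(x_k,x_{k+1}]$ contains at least $b|I_k|$ points of $\Lambda$. By \eqref{def}, an interval $I$ with fewer than $b|I|$ points of $\Lambda$ satisfies $|I|^2\le C(1+\int_Iu)$, where $C$ depends only on $a$ and $b$. In view of \eqref{log}, this shows that $x_{k+1}$ exists. Applying the same bound to $(x_k,x_{k+1}-1/b]$, if this interval is nonempty, and using $|I_k|\ge1/b$, we obtain
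$$
|I_k|^2\le C\int_{I_k}(1+u).
$$
In particular, $|I_k|=o(x_{k+1})$ by \eqref{log}, so that $1+x_{k+1}^2\le C(1+x_k^2)$.

Select exactly $b|I_k|$ points of $\Lambda$ in each $I_k$, do the same on the negative half-line, and let $\Lambda'$ be the selected set. Then $n_{\Lambda'}(x_k)=bx_k$, whence $|n_{\Lambda'}(x)-bx|\le b|I_k|$ on $I_k$. Therefore
$$
\int_0^\infty\frac{|n_{\Lambda'}(x)-bx|}{1+x^2}\,dx\le\sum_{k\ge0}\frac{b|I_k|^2}{1+x_k^2}\le C\int_0^\infty\frac{1+u(x)}{1+x^2}\,dx<\infty .
$$
The integral over $(-\infty,0)$ is estimated in the same way. \qed

\section{Proof of Proposition \ref{p2}}

All functions in this section are real. For $\phi\in C_c^\infty(\R)$ let
$$
A\phi(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{\phi(x)-\phi(t)}{(x-t)^2}\,dt
$$
be the half-Laplacian, that is, $\widehat{A\phi}(\xi)=|\xi|\hat\phi(\xi)$. For a function $v$ with $v'\in L^2(\R)$ we define the energy
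$$
E(v)=\frac1{2\pi}\iint\Bigl(\frac{v(x)-v(t)}{x-t}\Bigr)^2dx\,dt=\frac1{2\pi}\int_\R|\widehat{v'}(\xi)|^2\frac{d\xi}{|\xi|}.
$$
The two expressions agree by Plancherel's theorem. The second one and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\Bigl|\int v'\psi\Bigr|\le E(v)^{1/2}E(\psi)^{1/2},\qquad\psi\in C_c^\infty(\R).
\end{equation}

\smallskip
1. Put $g(x)=h(x)/x$. We show that
\begin{equation}\label{g}
\sup|g|\le\delta,\qquad E(g)\le\delta^2 .
\end{equation}
Let $x\ne0$. Clearly $|g(x)|\le L$. Between $x$ and $2x$ the graph of $|h|$ lies above a right triangle of height $|h(x)|$ and base $|h(x)|/L\le|x|$. Hence $J\ge\frac{h(x)^2}{2L}\cdot\frac1{4x^2}$, which is the first bound.

Next, $x(g(x)-g(t))=h(x)-h(t)-g(t)(x-t)$, so $|g(x)-g(t)|\le2L|x-t|/|x|$. In particular, $g'\in L^2(\R)$. By symmetry, $E(g)$ is at most twice the contribution of the pairs with $|g(t)|\le|g(x)|$. Since $\int_\R\min(\alpha,\beta/|s|)^2ds=4\alpha\beta$, we get
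$$
E(g)\le\frac1\pi\iint\min\Bigl(\frac{2L}{|x|},\frac{2|g(x)|}{|x-t|}\Bigr)^2dt\,dx=\frac{16}\pi LJ\le\delta^2 .
$$

\smallskip
2. Let $K$ be the cone of nonnegative functions in $C_c^\infty(\R)$. For $\phi\in K$ put
$$
T=\int\phi,\qquad v_\phi(x)=(1+x^2)A\phi(x),\qquad m=\sup v_\phi^+ .
$$
Note that $v_\phi$ is continuous and tends to $-T/\pi\le0$ at $\pm\infty$. We have
$$
(x\phi(x)-t\phi(t))^2=(\phi(x)-\phi(t))(x^2\phi(x)-t^2\phi(t))+(x-t)^2\phi(x)\phi(t).
$$
Divide by $2\pi(x-t)^2$ and integrate in $x$ and $t$. This yields the key identity
\begin{equation}\label{key}
E(x\phi)=\int x^2\phi\,A\phi\,dx+\frac{T^2}{2\pi}.
\end{equation}
Since $\phi\ge0$ and $x^2A\phi\le m$, it follows that
\begin{equation}\label{test}
E(x\phi)\le mT+\frac{T^2}{2\pi}\le(m+T)^2 .
\end{equation}
As $h'\phi=g\phi+g'\cdot x\phi$, inequalities \eqref{cs}, \eqref{g} and \eqref{test} give $|\int h'\phi|\le\delta T+\delta(m+T)$. Thus
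\begin{equation}\label{dual}
\ell(\phi):=-\int(h'+2\delta)\phi\le\delta\sup v_\phi^+,\qquad\phi\in K .
\end{equation}

\smallskip
3. On the space of continuous functions on the circle $\R\cup\{\infty\}$ consider
$$
p(v)=\inf_{\phi\in K}\bigl[\delta\sup(v+v_\phi)^+-\ell(\phi)\bigr].
$$
By \eqref{dual}, $-\delta\sup|v|\le p(v)\le\delta\sup v^+$. Since $K$ is a convex cone, $p$ is sublinear, and the Hahn--Banach theorem provides a linear functional $\sigma\le p$. We have $\sigma(v)\le0$ for $v\le0$, so $\sigma$ is a finite positive measure. Moreover, $\sigma(-v_\phi)\le p(-v_\phi)\le-\ell(\phi)$. Since $v_\phi(\infty)\le0$, we may discard the mass at infinity and conclude that
\begin{equation}\label{w}
\int_\R A\phi(t)\,(1+t^2)\,d\sigma(t)\ge-\int(h'+2\delta)\phi,\qquad\phi\in K .
\end{equation}

Now let $W$ be the Poisson integral
$$
W(z)=\int_\R P(z-t)\,(1+t^2)\,d\sigma(t),\qquad P(z)=\frac{|y|}{\pi|z|^2}.
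$$
It is nonnegative, locally integrable and harmonic off $\R$. The Fourier transform of $P$ in $x$ is $e^{-|\xi y|}$, and $(\partial_y^2-\xi^2)e^{-|\xi y|}$ is $-2|\xi|$ times the unit mass at $y=0$. Hence for $\Phi\in C_c^\infty(\C)$ and $\phi=\Phi|_\R$ we have
$$
\iint P(z-t)\,\Delta\Phi(z)\,dx\,dy=-2A\phi(t),\qquad t\in\R .
$$
If $\Phi\ge0$, then Fubini's theorem and \eqref{w} give $\iint W\Delta\Phi\le2\int(h'+2\delta)\phi$, as required. \qed

\section{Proof of Proposition \ref{p3}}

1. The distribution $2\pi(n_\Lambda+q)'-\Delta V$ is a positive measure supported by $\R$. Write it as $2\pi N'$, where $N$ is nondecreasing, and let $Z=\lfloor N\rfloor$ be the integer part of $N$. Then
$$
\Delta V=2\pi(n_\Lambda-Z+\rho)',\qquad\text{where }\ \rho=q+Z-N\in L^\infty(\R).
$$
Put
$$
U(z)=\int_\R\operatorname{Re}\Bigl(\frac1{z-t}+\frac t{1+t^2}\Bigr)\rho(t)\,dt .
$$
For $|t|>2+2|z|$ the expression in parentheses is $O((1+|z|)/t^2)$. For the other $t$ we estimate its two terms separately. This gives
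\begin{equation}\label{U}
|U(z)|\le C\log(2+|z|)+C\log^+(1/|y|).
\end{equation}
Since $\operatorname{Re}\frac1{z-t}=\partial_x\log|z-t|$, we have $\Delta U=2\pi\rho'$. Thus $\Delta(U-V)=2\pi(Z-n_\Lambda)'$, and $(Z-n_\Lambda)'$ is a locally finite sum of integer point masses. By the Weierstrass theorem and Weyl's lemma, there is a meromorphic function $f\not\equiv0$ with
$$
\log|f|=U-V\quad\text{a.e. in }\C .
$$
As $Z$ is nondecreasing, the poles of $f$ are simple and lie in $\Lambda$.

\smallskip
2. Let $\Omega=\{z:\dist(z,\Lambda)\ge d/2\}$. For $z\in\Omega$, the value $\log|f(z)|$ does not exceed the mean of $\log|f|$ over the disc of radius $d/4$ centered at $z$. By \eqref{U} and the lower bound for $V$, there is a positive integer $M$ such that $|f(z)|\le C(1+|z|)^Me^{-\pi b|y|}$ on $\Omega$. Given $s\in(0,\pi b)$, put
$$
F(z)=f(z)\Bigl(\frac{\sin\eta z}z\Bigr)^{M+2},\qquad\eta=\frac{\pi b-s}{M+2}.
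$$
Then
\begin{equation}\label{F}
|F(z)|\le C(1+|z|)^{-2}e^{-s|y|},\qquad z\in\Omega .
\end{equation}
The circles $|z-\lambda|=d/2$, $\lambda\in\Lambda$, lie in $\Omega$. So the residues $c_\lambda$ of $F$ are $O((1+|\lambda|)^{-2})$, and the measure $\mu$ with masses $c_\lambda$ at the points of $\Lambda$ is finite.

Every closed real interval of length $d$ meets $\Omega$. Hence for $R\ge d$ there is a rectangle $[-R_1,R_2]\times[-R,R]$, with $R\le R_1,R_2\le R+d$, whose boundary lies in $\Omega$. Integrate $F(z)e^{itz}$ over this boundary and let $R\to\infty$. By \eqref{F} and the residue theorem,
$$
\hat\mu(t)=\sum_{\lambda\in\Lambda}c_\lambda e^{it\lambda}=0,\qquad|t|\le s .
$$
Finally, $\mu\ne0$. Otherwise $F$ would be entire, and \eqref{F} with the maximum principle in the same rectangles would give $F\equiv0$. Thus $G(\Lambda)\ge s$ for every $s<\pi b$. \qed

\end{document}
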